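\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}

\title{Arithmetic Progression Detection:\\ Near-Quadratic Hardness at Constant Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exhaustive search decides in $O(N^2)$ time whether a set $A\subseteq\{0,\dots,N-1\}$ contains a $k$-term arithmetic progression.
Dudek et al.~\cite{DFG26} conjectured that this is essentially optimal for every $k\ge4$.
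The conjecture was refuted within months: each fixed $k$ admits an $O(N^{2-\eps_k})$-time algorithm~\cite{Fis26b,ALPPW26}.
The known savings $\eps_k$ vanish as $k$ grows, and it has been open whether they must.

We show that they must, under the weak Hyperclique hypothesis, which only asserts that the savings for hyperclique detection vanish as the uniformity grows.
For every $\eps>0$ and every sufficiently large constant $k$, detecting a $k$-term progression then has no $O(N^{2-\eps})$-time algorithm.
The same reduction shows that a truly subquadratic algorithm for the longest progression would beat exhaustive search for CNF-SAT of unbounded width by an exponential factor.
It also gives an unconditional lower bound of $N^{2-O(\log\log k/\log k)}$ for monotone circuits.
The construction adapts the trajectory encoding that Tierno and Yang~\cite{TY26} developed for reachability diameter.
\end{abstract}

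\section{Introduction}

A $k$-term arithmetic progression, or \emph{$k$-AP}, is a sequence $y,y+\Delta,\dots,y+(k-1)\Delta$ of integers with $\Delta\ne0$.
The \emph{$k$-AP detection} problem asks whether a given set $A\subseteq\{0,\dots,N-1\}$ contains one.
Throughout, $N$ is the size of the universe.
Since $|A|\le N$, a lower bound in terms of $N$ is also a lower bound in terms of $|A|$.
Any two consecutive terms determine a progression, so trying all pairs takes $O(N^2)$ time.
For $k=3$, one fast Fourier transform suffices.
From $k=4$ on, no near-linear algorithm is known.

Dudek, Fischer, Gokaj, Jin, K\"unnemann, Mao, and Red\v{z}i\'c~\cite{DFG26} proposed the \emph{$k$-AP hypothesis}, that the problem needs $N^{2-o(1)}$ time for every $k\ge4$.
They used it to classify the cost of verifying algebraic identities.
When Alman and Vassilevska Williams~\cite{AV26} refuted the 3SUM hypothesis, Fischer~\cite{Fis26a} observed that many classical 3SUM-hardness proofs in geometry can start from $k$-AP detection instead, for any constant $k$.
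Soon afterwards the $k$-AP hypothesis was itself refuted, by Fischer~\cite{Fis26b} and by Alman, Li, Pant, Pratt, and Williams~\cite{ALPPW26}.

\paragraph{The quadratic barrier.}
The new algorithms run in time $O(N^{2-\eps_k})$, with a saving that depends on $k$.
They grew out of faster algorithms for finding cliques in hypergraphs.
Dudek et al.\ had reduced $k$-AP detection to finding a $k$-clique in a $(k-1)$-uniform hypergraph on about $N^{2/k}$ vertices.
That hypergraph has about $N^{2-2/k}$ potential hyperedges, so an algorithm that writes it down saves at most $2/k$ in the exponent.
This limits one method, but it says nothing about the problem.
Indeed, we know of no earlier reduction from a different problem that gives even a superlinear lower bound in $N$ for any constant $k$.

\begin{problem}\label{pbl:uniform}
Is there a single $\eps>0$ such that, for every constant $k$, a $k$-AP can be detected in $O(N^{2-\eps})$ time?
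\end{problem}

We give a conditional negative answer, by a reduction in the direction opposite to that of Dudek et al.
The assumption is the \emph{weak Hyperclique hypothesis} (Hypothesis~\ref{hyp:weak}).
It allows polynomial savings for cliques in $h$-uniform hypergraphs, but not savings that are independent of $h$.

\begin{theorem}\label{thm:main}
Assume the weak Hyperclique hypothesis.
For every $\eps>0$ there is a $k_0$ such that, for every constant $k\ge k_0$, no $O(N^{2-\eps})$-time algorithm decides whether a set $A\subseteq\{0,\dots,N-1\}$ contains a $k$-AP.
Under the randomized version of the hypothesis, this also holds for bounded-error randomized algorithms.
\end{theorem}

Thus, under the hypothesis, the exponent of $k$-AP detection is below $2$ for each $k$ and converges to $2$.
Behind the theorem is an unconditional inequality between the exponents of the two problems (Lemma~\ref{lem:exponents}), which is informative even if the hypothesis fails.
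For example, under the usual hypothesis for cliques in ordinary graphs, the exponent of $k$-AP detection is at least $2\omega/3-O(\log\log k/\log k)$, where $\omega\ge2$ is the matrix multiplication exponent.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Upper bound} & \textbf{Lower bound (this paper)}\\
\hline
$3$-AP & $O(N\log N)$ & ---\\
\hline
$k$-AP, constant $k\ge4$ & $O(N^{2-\eps_k})$ \cite{Fis26b,ALPPW26} & $N^{2-o_k(1)}$ \ (weak Hyperclique)\\
 & & $N^{2\omega/3-o_k(1)}$ \ (Clique)\\
\hline
Longest progression & $O(|A|^2)$ \cite{Eri99} & $N^{2-o(1)}$ \ (CNF-SAT)\\
\hline
$k$-AP, monotone circuits & $O(N^2)$ & $N^{2-o_k(1)}$ \ (unconditional)\\
\hline
\end{tabular}
\caption{\textbf{Detecting progressions in a subset of $\{0,\dots,N-1\}$.}
Here $o_k(1)$ tends to zero as $k$ grows.
The earlier quadratic time bounds rested on the 3SUM and $k$-AP hypotheses, both now refuted.}
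\label{tab:landscape}
\end{table}

\paragraph{Longest progressions.}
An older form of the question asks for the longest progression in $A$.
Erickson~\cite{Eri99} solved it in $O(|A|^2)$ time and noted that this is optimal for a restricted class of decision trees.
Over large universes, Dudek, Gawrychowski, and Starikovskaya~\cite{DGS20} showed that already $3$-AP detection is equivalent to 3SUM.
After~\cite{AV26}, that equivalence no longer supports a quadratic bound.

\begin{problem}\label{pbl:longest}
Can the length of the longest progression be computed in truly subquadratic time?
\end{problem}

Theorem~\ref{thm:main} already gives one negative answer.
Our reduction tolerates growing $k$, and this gives a second answer from a different assumption.
The recent subexponential algorithms for satisfiability~\cite{Ope26} concern clauses of fixed width.
For CNF formulas of unbounded width with polynomially many clauses, no exponential improvement on exhaustive search is known to us.

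\begin{theorem}\label{thm:longest}
Let $0<\eps\le1$, and suppose that the length of the longest progression in a subset of $\{0,\dots,N-1\}$ can be computed in $O(N^{2-\eps})$ time.
Then satisfiability of CNF formulas with $\nu$ variables and $m\ge\max\{\nu,4\}$ clauses, of any width, can be decided in time
\[
2^{(1-\eps/4)\nu+O_\eps(\log^2m\,\log\log m)}.
\]
\end{theorem}

\paragraph{An unconditional bound.}
Containing a $k$-AP is a monotone function of the indicator vector of $A$, and our reduction is monotone as well.
In this model no hypothesis is needed.

\begin{theorem}\label{thm:monotone}
For every sufficiently large constant $k$ and all sufficiently large $N$, every monotone circuit of fan-in two for $k$-AP detection in $\{0,\dots,N-1\}$ has at least $N^{2-O(\log\log k/\log k)}$ gates.
\end{theorem}

All three theorems follow from one construction, which takes its main idea from the lower bound of Tierno and Yang~\cite{TY26} for reachability diameter.
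They store a hyperclique candidate in the intercept and direction of a line, called a trajectory, so that candidates far outnumber the points of the construction.
They use Chinese remainders to read a few variables at a time, and an energy coordinate to exclude unintended paths.
We use these three devices, but none of their theorems.
The energy argument goes back to Behrend~\cite{Beh46}, and we also use the classical fact that redundant residues correct erasures (see~\cite{GRS00}).
What we add is an encoding in which any $h$ variables can be read from a \emph{single} point among the first \emph{constantly many} points of the trajectory, at almost no cost in the size of the universe.
The construction and its analysis appear in Section~\ref{sec:reduction}.

\subsection{AI Disclosure}
An AI model (Claude, by Anthropic) found the results and wrote this paper.
The proofs have not been checked by a human or by a proof assistant.

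\section{Technical Overview}

\subsection{Preliminaries}
We write $[n]=\{0,\dots,n-1\}$, take logarithms to base $2$, and let $\|\cdot\|$ be the Euclidean norm.
Congruences between vectors are coordinatewise, and $\vx\bmod M$ is the vector of least nonnegative residues.
Algorithms run on a word RAM, and a set $A\subseteq[N]$ is given by its indicator vector.

An instance $H$ of \emph{$(h,K)$-Hyperclique} has $K$ parts, each a copy of $[n]$.
For every $h$-element set $I\subseteq\{1,\dots,K\}$ it has a table $E_I\subseteq[n]^I$ of \emph{hyperedges}.
A \emph{hyperclique} is a tuple $(X_1,\dots,X_K)\in[n]^K$ with $(X_i)_{i\in I}\in E_I$ for all such $I$.
We call the $X_i$ \emph{variables}.
The task is to decide whether a hyperclique exists.

\subsection{Lower Bound}

\begin{hypothesis}[Weak Hyperclique hypothesis]\label{hyp:weak}
For every $\eps>0$ there is an $h\ge2$ such that, for every $K>h$, no algorithm solves $(h,K)$-Hyperclique in $O(n^{(1-\eps)K})$ time.
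The randomized version makes the same assertion for bounded-error randomized algorithms.
\end{hypothesis}

\paragraph{Choosing the hypothesis.}
Lincoln, Vassilevska Williams, and Williams~\cite{LVW18} conjectured that $n^{K-o(1)}$ time is needed whenever $K>h\ge3$.
This is false: Fischer~\cite{Fis26b} gives an $O(n^{(1-\eps_h)K})$-time algorithm for some $\eps_h>0$.
Hypothesis~\ref{hyp:weak} says only that the best possible savings tend to zero as $h$ grows, and we know of no algorithm that contradicts it.
Savings independent of $h$ were considered by Abboud, Bringmann, Dell, and Nederlof~\cite{ABDN18}.
By the reduction in~\cite{LVW18}, they would give a $2^{(1-\eps)\nu}\nu^{O_h(1)}$-time algorithm for Max-$h$-SAT on $\nu$ variables, with the same $\eps>0$ for all $h$.

\paragraph{Reading a trajectory.}
A progression $b+\tau a$, for $\tau=1,\dots,k$, has two free parameters.
We therefore hope to represent all $n^K$ candidates in a universe of size about $n^{K/2}$.
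In the graph of~\cite{TY26}, an edge chooses a component of the direction, so it has access to both parameters.
A set of integers has no edges.
We can only decide, for each \emph{layer} $\tau$, which values of $b+\tau a$ to allow, and one such value holds half of the information.

Chinese remainders let $\tau$ choose which half.
Modulo a prime $p$, store one variable in $b$ and another in $b+a$.
Layer $\tau$ shows the first if $\tau\equiv0\pmod p$, and the second if $\tau\equiv1\pmod p$.
These choices are independent for different primes.

\paragraph{Resolving conflicts.}
Two variables that share a prime are never shown together, so a constraint on both could not be checked.
Giving each variable its own prime would forfeit the factor of two in the exponent.
Instead, we take one prime $p_{ij}$ for every \emph{pair} of variables, and store $X_i$ and $X_j$ modulo $p_{ij}$.
Each variable is now spread over $K-1$ primes, and we keep it small enough that any $K-h$ of these residues determine it.
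To read an $h$-set $I$, we give up the primes with both indices in $I$.
No conflict remains among the others.

\paragraph{Keeping the length constant.}
Primes large enough to hold whole variables would push the useful layers out to $\tau=n^{\Omega(1)}$.
We therefore cut the variables into digits of constant size, and encode each digit position in its own coordinate, always with the \emph{same} primes.
One layer $\tau$ then serves all coordinates at once.
Since $b+\tau a$ is not reduced modulo anything, the range of every coordinate grows by a factor of about $k$.
But $k$ is a product of about $hK$ primes, whereas the range is a product of about $K^2/2$ primes.
For $K\gg h$ the loss is negligible.

\paragraph{Excluding stray progressions.}
The layers must finally be merged into one set, and a layer may contain long progressions of its own.
We lift each layer to a surface on which no three points form a progression.
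The new coordinates are affine along every trajectory, so the intended progressions survive.

\section{A Reduction from Hyperclique to Progression Detection}\label{sec:reduction}

This section proves the following statement and derives Theorem~\ref{thm:main} from it.
The parameters need not be constants, and the implied constant is absolute.

\begin{theorem}\label{thm:reduction}
Let $h\ge2$, $K\ge2h$, $k\ge K^{7hK}$, and $n\ge2$ be integers.
A deterministic algorithm maps each instance $H$ of $(h,K)$-Hyperclique with parts $[n]$ to a set $A\subseteq[N]$, where $N$ depends only on $h,K,k,n$, such that:
\begin{enumerate}
\item $A$ contains a $k$-AP if and only if $H$ has a hyperclique.
\item Both $N$ and the running time are at most $k^{O(K/h)}\,n^{K/2+3h}$.
\item For each $y\in[N]$, either $y\notin A$ for every $H$, or there is a list of at most $\binom Kh$ potential hyperedges, independent of $H$, such that $y\in A$ exactly when all of them belong to $H$.
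\end{enumerate}
\end{theorem}

\subsection{Parameters and construction framework}\label{sec:parameters}

\paragraph{Choosing the primes.}
Put $g=h(K-h)$, and note that $K\ge4$ and $g\ge4$.
Let $P$ be the largest integer with $2(2P)^g\le k$.
Since $2(2K^6)^g\le K^{7g}\le k$, we have $P\ge K^6$.

\begin{lemma}[Primes of nearly equal size]\label{lem:primes}
There are $\binom K2$ distinct primes in $(P,2P]$ such that, if $p$ is the smallest of them, the product of any $r$ of them lies in $[p^r,2p^r)$.
\end{lemma}
\begin{proof}
For $P\ge21$, the interval $(P,2P]$ contains more than $3P/(5\ln P)$ primes~\cite[Corollary~3]{RS62}.
As $P\ge K^6$, this is at least $K^6/(10\ln K)\ge K^4/2$.
Split the interval into $K^2$ pieces of length $P/K^2$.
Some piece contains at least $K^2/2$ primes, and we take $\binom K2$ of them.
Each is at most $p(1+K^{-2})$, and $(1+K^{-2})^{K^2/2}\le e^{1/2}<2$.
\end{proof}

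Index these primes by unordered pairs, as $p_{ij}=p_{ji}$ for distinct $i,j\in\{1,\dots,K\}$.
We have $P+1\le p\le2P$, so the choice of $P$ gives
\begin{equation}\label{eq:k}
2p^g\le k<2(2p)^g.
\end{equation}

\paragraph{Choosing the coordinate ranges.}
Define
\[
B=\prod_{i<j}p_{ij},\qquad q=p^{K-h},\qquad t=\lceil\log_qn\rceil,\qquad D=(k+1)B,\qquad Z=tD^2.
\]
Identify a number $X\in[n]$ with its vector $\vX\in[q]^t$ of base-$q$ digits, and let $\mathcal X\subseteq[q]^t$ be the set of these $n$ vectors.
A \emph{trajectory} is a pair $(\vb,\va)\in\Z^t\times\Z^t$, consisting of an intercept and a direction.
Its point in layer $\tau$ is $\vx(\tau)=\vb+\tau\va$.
Algorithm~\ref{alg:construction} outlines the construction, and the next two subsections define its steps.

\begin{algorithm}[ht]
\caption{Set construction}\label{alg:construction}
\begin{algorithmic}[1]
\State Choose the primes $p_{ij}$.
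\For{each $I\subseteq\{1,\dots,K\}$ with $|I|\in\{1,h\}$}
\State Compute the layer $\tau_I\in\{1,\dots,k\}$ in which the variables of $I$ are read.
\EndFor
\For{$\tau=1,\dots,k$}
\State Let $S_\tau$ be the set of $\vx\in[D]^t$ that pass test $I$ for every $I$ with $\tau_I=\tau$.
\State Lift each $\vx\in S_\tau$ to all points $(\tau,\vx,z,w,w^2)$ with $z,w\in[Z]$ and $\|\vx\|^2=w+\tau z$.
\EndFor
\State Encode the lifted points as integers, and output the resulting set $A$.
\end{algorithmic}
\end{algorithm}

\subsection{Encoding the variables with the Chinese remainder theorem}

\paragraph{Encoding variables by remainders.}
For distinct $i,j$, let $\sigma(i,j)=0$ if $i<j$, and $\sigma(i,j)=1$ if $i>j$.
For a set $I\subseteq\{1,\dots,K\}$ with $1\le|I|\le h$ and an index $i\in I$, let
\[
M_{I,i}=\prod_{j\notin I}p_{ij}.
\]
This product has at least $K-h$ factors, so
\begin{equation}\label{eq:redundancy}
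M_{I,i}\ge q.
\end{equation}
Abbreviate $M_i=M_{\{i\},i}$.
Given a trajectory, its \emph{$i$-th value} is the unique vector $\vY_i\in[M_i]^t$ with
\begin{equation}\label{eq:value}
\vY_i\equiv\vb+\sigma(i,j)\,\va\pmod{p_{ij}}\qquad\text{for all }j\ne i.
\end{equation}

\begin{lemma}[Every candidate has a trajectory]\label{lem:encode}
For all $\vX_1,\dots,\vX_K\in\mathcal X$ there are $\vb,\va\in[B]^t$ with $\vY_i=\vX_i$ for every $i$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, we can choose $\vb,\va\in[B]^t$ with
\[
\vb\equiv\vX_i\quad\text{and}\quad\va\equiv\vX_j-\vX_i\pmod{p_{ij}}\qquad\text{for all }i<j.
\]
Then each $\vX_i$ satisfies the congruences~\eqref{eq:value}.
It lies in $[M_i]^t$ by~\eqref{eq:redundancy}, so it equals $\vY_i$.
\end{proof}

\begin{lemma}[Reading from one layer]\label{lem:read}
For every $I$ with $1\le|I|\le h$ there is a $\tau_I\in\{1,\dots,k\}$ such that every trajectory satisfies
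\[
\vx(\tau_I)\equiv\vY_i\pmod{M_{I,i}}\qquad\text{for all }i\in I.
\]
\end{lemma}
\begin{proof}
Consider the system
\[
\tau\equiv\sigma(i,j)\pmod{p_{ij}}\qquad(i\in I,\ j\notin I).
\]
Each pair $\{i,j\}$ occurs at most once, so the moduli are distinct primes.
There are $|I|(K-|I|)\le g$ of them, because $|I|\le h\le K/2$.
By Lemma~\ref{lem:primes} and~\eqref{eq:k}, their product is at most $k$.
Hence the least positive solution $\tau_I$ is at most $k$.

For $i\in I$ and $j\notin I$, we get $\vx(\tau_I)\equiv\vb+\sigma(i,j)\va\equiv\vY_i\pmod{p_{ij}}$.
For fixed $i$, these congruences combine into one modulo $M_{I,i}$.
\end{proof}

\paragraph{Checking constraints using remainders.}
For each $I$ with $|I|\in\{1,h\}$, we define a test on vectors $\vx\in\Z^t$:
\begin{itemize}
\item If $I=\{i\}$, then $\vx$ passes when $\vx\bmod M_i\in\mathcal X$.
\item If $|I|=h$, then $\vx$ passes when all the vectors $\vx\bmod M_{I,i}$, for $i\in I$, lie in $\mathcal X$ and the numbers they represent form a hyperedge in $E_I$.
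\end{itemize}
For $\tau\in\{1,\dots,k\}$, let $S_\tau$ consist of the vectors in $[D]^t$ that pass every test $I$ with $\tau_I=\tau$.
If there is no such test, then $S_\tau=[D]^t$.
The singleton tests ensure that different layers, which see different residues of a variable, agree on its value.

\begin{lemma}[Surviving trajectories]\label{lem:survive}
\leavevmode
\begin{enumerate}
\item If $H$ has a hyperclique, then some $\vb,\va\in[B]^t$ satisfy $\vx(\tau)\in S_\tau$ for $\tau=1,\dots,k$.
\item If some $\vb,\va\in\Z^t$ satisfy $\vx(\tau)\in S_\tau$ for $\tau=1,\dots,k$, then $H$ has a hyperclique.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all values $\vY_i$ of a trajectory lie in $\mathcal X$.
Their entries are then below $q$, so Lemma~\ref{lem:read} and~\eqref{eq:redundancy} give
\begin{equation}\label{eq:exact}
\vx(\tau_I)\bmod M_{I,i}=\vY_i\qquad\text{whenever }i\in I\text{ and }|I|\le h.
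\end{equation}

For the first claim, apply Lemma~\ref{lem:encode} to the hyperclique.
By~\eqref{eq:exact}, the point $\vx(\tau_I)$ passes test $I$ for every $I$.
The entries of $\vx(\tau)$ lie between $0$ and $(k+1)(B-1)<D$, so $\vx(\tau)\in S_\tau$.

For the second claim, Lemma~\ref{lem:read} gives $\vY_i=\vx(\tau_{\{i\}})\bmod M_i$.
Test $\{i\}$ shows that this vector lies in $\mathcal X$, so~\eqref{eq:exact} applies.
For each $h$-set $I$, test $I$ now says that $(\vY_i)_{i\in I}$ represents a hyperedge.
Thus $\vY_1,\dots,\vY_K$ represent a hyperclique.
\end{proof}

\subsection{Merging the layers with an energy coordinate}

Along a trajectory, define the \emph{energy} $z(\tau)$ and a constant $w$ by
\begin{equation}\label{eq:energy}
z(\tau)=2\langle\va,\vb\rangle+\tau\|\va\|^2,\qquad w=\|\vb\|^2.
\end{equation}
As in~\cite{TY26}, the energy increases by $\|\va\|^2$ from each layer to the next.
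Expanding the square gives $\|\vx(\tau)\|^2=w+\tau z(\tau)$.
This relation mentions neither $\va$ nor $\vb$, so we can impose it on individual points.
Let
\[
\mathcal P=\bigl\{(\tau,\vx,z,w,w^2)\ :\ \tau\in\{1,\dots,k\},\ \vx\in S_\tau,\ z,w\in[Z],\ \|\vx\|^2=w+\tau z\bigr\}.
\]

\begin{lemma}[No progression inside a layer]\label{lem:convex}
If $\vu_1,\vu_2,\vu_3\in\mathcal P$ have the same first coordinate and $\vu_1+\vu_3=2\vu_2$, then $\vu_1=\vu_2=\vu_3$.
\end{lemma}
\begin{proof}
Write $\vu_r=(\tau,\vx_r,z_r,w_r,w_r^2)$.
The last two coordinates give
\[
(w_1-w_3)^2=2(w_1^2+w_3^2)-(w_1+w_3)^2=4w_2^2-4w_2^2=0,
\]
so the three $w_r$ are equal.
The defining relation of $\mathcal P$ gives $\|\vx_1\|^2+\|\vx_3\|^2=2\|\vx_2\|^2$.
The same computation then shows $\|\vx_1-\vx_3\|^2=0$, so the three $\vx_r$ are equal.
Finally, $\tau\ge1$, so $z_r=(\|\vx_r\|^2-w_r)/\tau$ does not depend on $r$.
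\end{proof}

\paragraph{Encoding points as integers.}
The set $\mathcal P$ lies in the box
\[
U=[k+1]\times[D]^t\times[Z]\times[Z]\times[Z^2].
\]
Let $\ell_1,\dots,\ell_{t+4}$ be its side lengths, and define
\begin{equation}\label{eq:N}
\Phi(\vu)=\sum_{r=1}^{t+4}u_r\prod_{s<r}(2\ell_s),\qquad
N=\prod_{r=1}^{t+4}(2\ell_r)=16(k+1)Z^4(2D)^t.
\end{equation}
Our set is $A=\Phi(\mathcal P)\subseteq[N]$.
The map $\Phi$ is linear.
It is also injective on the box $\prod_r[2\ell_r]$, which contains $U$ and $U+U$.
Hence, for $\vu_1,\vu_2,\vu_3\in U$,
\begin{equation}\label{eq:freiman}
\Phi(\vu_1)+\Phi(\vu_3)=2\Phi(\vu_2)\iff\vu_1+\vu_3=2\vu_2.
\end{equation}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The set $A$ contains a $k$-AP if and only if $H$ has a hyperclique.
\end{lemma}
\begin{proof}
\emph{From a hyperclique to a progression.}
Take $\vb,\va\in[B]^t$ from the first part of Lemma~\ref{lem:survive}, and define $z(\tau)$ and $w$ by~\eqref{eq:energy}.
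For $1\le\tau\le k$, both are nonnegative integers, and both are at most $(k+2)t(B-1)^2<Z$.
Therefore the points
\[
\vu_\tau=(\tau,\vx(\tau),z(\tau),w,w^2),\qquad\tau=1,\dots,k,
\]
belong to $\mathcal P$.
They are distinct and depend affinely on $\tau$, so their images under $\Phi$ form a $k$-AP in $A$.

\emph{From a progression to a hyperclique.}
Let $\Phi(\vu_1),\dots,\Phi(\vu_k)$ be a $k$-AP, with $\vu_r\in\mathcal P$.
The points $\vu_r$ are distinct.
Applying~\eqref{eq:freiman} to consecutive triples shows that $\vu_{r+1}-\vu_r$ does not depend on $r$.
By Lemma~\ref{lem:convex}, the first coordinate of this difference is nonzero.
The $k$ first coordinates lie in $\{1,\dots,k\}$, so they are $1,\dots,k$ in increasing or decreasing order.
Reverse the sequence if necessary, so that $\vu_\tau$ lies in layer $\tau$.
Its $\vx$-part belongs to $S_\tau$ and equals $\vb+\tau\va$ for fixed integer vectors $\vb,\va$.
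The second part of Lemma~\ref{lem:survive} yields a hyperclique.
\end{proof}

This proves item~1 of Theorem~\ref{thm:reduction}.
For item~3, note that $H$ affects the membership of a point in $\mathcal P$ only through the tests with $|I|=h$.
For a fixed point, each such test either fails for every $H$ or asks for one specific hyperedge.

\subsection{Universe size and construction time}

The dominant factor in~\eqref{eq:N} is $(2D)^t$.
By~\eqref{eq:k} and Lemma~\ref{lem:primes},
\[
2D\le4kB\le16\cdot2^g\,p^{\,g+\binom K2}.
\]
Since $g\ge4$ and $p\ge4^6$, we have $16\cdot2^g\le4^g\le p^{g/6}$.
Moreover, $K\le2(K-h)$ implies
\[
\frac{\binom K2}{K-h}=\frac K2+\frac{K(h-1)}{2(K-h)}\le\frac K2+h-1.
\]
Recalling that $q=p^{K-h}$ and $g=h(K-h)$, we obtain
\begin{equation}\label{eq:rate}
2D\le q^{\,7h/6+K/2+h-1}\le q^{\,K/2+3h-1}.
\end{equation}

Now $q^t\le qn$, and $q\le k^{1/h}$ by~\eqref{eq:k}.
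As $K/2+3h\le2K$, inequality~\eqref{eq:rate} gives
\[
2D\le k^{2K/h}\qquad\text{and}\qquad(2D)^t\le k^{2K/h}\,n^{K/2+3h-1}.
\]
Substituting these bounds and $Z=tD^2$ into~\eqref{eq:N} yields
\begin{equation}\label{eq:size}
N\le k^{O(K/h)}\,t^4\,n^{K/2+3h-1}.
\end{equation}

There are at most $2^K\le k$ tests.
The primes and the layers $\tau_I$ can be found by exhaustive search in $k^{O(1)}$ time, and the tables of $H$ have at most $kn^h$ entries in total.
We enumerate the at most $N$ points of $U$, and decide for each in $(kt)^{O(1)}$ time whether it belongs to $\mathcal P$.
Since $t\le\lceil\log n\rceil$, every fixed power of $t$ is $O(n)$.
Together with~\eqref{eq:size}, this proves item~2 and completes the proof of Theorem~\ref{thm:reduction}.

\subsection{Choosing the parameters and obtaining the exponent}

Let $\alpha_k$ be the infimum of all $\alpha\ge1$ such that $k$-AP detection has an $O(N^\alpha)$-time algorithm.
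Let $\eta_h\le1$ be the infimum of all $\eta$ such that, for some $K>h$, the $(h,K)$-Hyperclique problem has an $O(n^{\eta K})$-time algorithm.
Hypothesis~\ref{hyp:weak} is equivalent to $\sup_h\eta_h=1$.

\begin{lemma}[Comparing the exponents]\label{lem:exponents}
If $h\ge2$, $K\ge2h$, and $k\ge K^{7hK}$, then $\alpha_k\ge2\eta_h-12h/K$.
In particular, for each fixed $h$ and $k\to\infty$,
\[
\alpha_k\ge2\eta_h-O\!\left(\frac{h^2\log\log k}{\log k}\right).
\]
The same holds if both exponents are defined using bounded-error randomized algorithms.
\end{lemma}
\begin{proof}
Let $\alpha>\alpha_k$.
Theorem~\ref{thm:reduction}, followed by one call to an $O(N^\alpha)$-time algorithm, solves $(h,K)$-Hyperclique in $O(n^{\alpha(K/2+3h)})$ time.
The reduction is deterministic, so it adds no error.
Hence $\eta_hK\le\alpha_k(K/2+3h)$, and
\[
\alpha_k\ge\frac{2\eta_h}{1+6h/K}\ge2\eta_h-\frac{12h}K.
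\]
For the asymptotic bound, take $K=\lfloor\log k/(7h\log\log k)\rfloor$.
For large $k$ we have $2h\le K\le\log k$, and therefore $7hK\log K\le\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$.
By the hypothesis, some $h$ has $\eta_h\ge1-\eps/4$.
Fix an integer $K>24h/\eps$, and put $k_0=K^{7hK}$.
For every $k\ge k_0$, Lemma~\ref{lem:exponents} gives
$\alpha_k\ge2-\eps/2-12h/K>2-\eps$.
\end{proof}

\paragraph{Cliques in ordinary graphs.}
Finding a $K$-clique in an $n$-vertex graph is a special case of $(2,K)$-Hyperclique: let every table $E_I$ be the adjacency relation of the graph.
The Clique hypothesis asserts that this needs $n^{\omega K/3-o(1)}$ time for each $K\ge3$ (see~\cite{LVW18}).
It implies $\eta_2\ge\omega/3$, so Lemma~\ref{lem:exponents} gives $\alpha_k\ge2\omega/3-O(\log\log k/\log k)$, as stated in the introduction.

\section{Longest Progressions and Monotone Circuits}

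\subsection{Longest progressions}

We apply Theorem~\ref{thm:reduction} with $h$ equal to the clause width, which we first reduce by the branching method of Schuler~\cite{Sch05}.

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
We may assume that no clause mentions a variable twice.
Set
\[
c=1-\eps/4,\qquad h=\lceil2\log(2m+2)\rceil,\qquad K=\lceil24h/\eps\rceil,\qquad k=K^{7hK}.
\]
Then $k^{O(K/h)}=2^{O(K^2\log K)}$, and
\begin{equation}\label{eq:budget}
K/2+3h\le(2-\eps)(K/2+3h)\le(1-\eps/2)K+6h\le cK.
\end{equation}

\emph{Formulas of width at most $h$.}
Consider such a formula with $\nu'\le\nu$ variables and at most $m$ clauses.
Split its variables, padded with dummies, into $K$ groups of size $\lfloor\nu'/K\rfloor+1$.
Identify the assignments to a group with $[n]$, where $n=2^{\lfloor\nu'/K\rfloor+1}$.
Let $E_I$ consist of the assignments to the groups in $I$ that satisfy every clause contained in those groups.
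Each clause is contained in some $h$ groups, so a hyperclique exists exactly when the formula is satisfiable.
Building the tables takes $2^Kn^hm^{O(1)}$ time.

Apply Theorem~\ref{thm:reduction}, and check whether the longest progression in $A$ has at least $k$ terms.
By~\eqref{eq:budget}, the total time is at most
\[
2^{O(K^2\log K)}\,n^{cK}\le F\cdot2^{c\nu'},\qquad\text{where }F=2^{O_\eps(\log^2m\,\log\log m)}.
\]

\emph{General formulas.}
While some clause has more than $h$ literals, select $h$ of them and branch.
In the first branch, replace the clause by the disjunction of the selected literals.
In the second, set all selected literals to false and simplify.
The formula is satisfiable if and only if one of the two new formulas is.

A first branch reduces the number of clauses with more than $h$ literals, and this number never increases.
Each root-to-leaf path therefore takes at most $m$ first branches.
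Consequently, at most $\binom{m+j}j\le(m+1)^j$ leaves are reached using exactly $j$ second branches.
Such a leaf has width at most $h$ and has $\nu-jh$ variables.
Since $c\ge1/2$, we have $2^{ch}\ge2(m+1)$, so solving all leaves takes time at most
\[
\sum_{j\ge0}(m+1)^j\,F\,2^{c(\nu-jh)}\le2F\cdot2^{c\nu}.
\]
The tree has fewer internal nodes than leaves, and each takes $m^{O(1)}$ time, which is absorbed into $F$.
\end{proof}

\subsection{Monotone circuits}

We use the following theorem of Alon and Boppana~\cite{AB87}.
For every fixed $K\ge3$, a monotone circuit that decides whether an $n$-vertex graph has a $K$-clique requires $\Omega(n^K/(\log n)^K)$ gates.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Take $h=2$ and $K=\lfloor\log k/(14\log\log k)\rfloor$.
For large $k$, we have $K>12$ and $k\ge K^{14K}$.
Theorem~\ref{thm:reduction} then maps $n$-vertex graphs to sets in a universe of size at most $Cn^{K/2+6}$, where $C$ depends only on $k$.
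Given $N$, choose the largest $n$ with $Cn^{K/2+6}\le N$, and regard these sets as subsets of $[N]$.

By item~3 of Theorem~\ref{thm:reduction}, each bit of the indicator vector of $A$ is either a constant or a conjunction of at most $\binom K2$ edge variables of the graph.
A monotone circuit with $S$ gates for $k$-AP detection thus yields one with $S+O(K^2N)$ gates for $K$-clique.
It follows that
\[
S+O(K^2N)\ge\Omega\!\left(\frac{n^K}{(\log n)^K}\right)=\Omega_k\!\left(\frac{N^{2-24/(K+12)}}{(\log N)^K}\right).
\]
Since $K>12$, the right-hand side dominates $K^2N$.
Hence $S\ge N^{2-24/K}$ for all sufficiently large $N$, and $24/K=O(\log\log k/\log k)$.
\end{proof}

\paragraph{What remains open.}
Our bounds apply only to large $k$, and they give no superlinear lower bound for $k=4$.
They also do not determine how fast $\alpha_k$ approaches its limit.
Finally, we do not know whether Theorem~\ref{thm:main}, in which $k$ is constant, follows from the hardness of CNF-SAT alone.

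\begin{thebibliography}{99}

\bibitem{ABDN18}
A.~Abboud, K.~Bringmann, H.~Dell, and J.~Nederlof.
More consequences of falsifying SETH and the Orthogonal Vectors conjecture.
In \emph{STOC}, 2018.

\bibitem{ALPPW26}
J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams.
Finding hypercliques faster than brute force.
arXiv:2611.05082, 2026.

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{AB87}
N.~Alon and R.~B. Boppana.
The monotone circuit complexity of Boolean functions.
\emph{Combinatorica}, 7(1):1--22, 1987.

\bibitem{Beh46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem{DFG26}
B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, and M.~Red\v{z}i\'c.
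Classifying identities: Subcubic distributivity checking and hardness from arithmetic progression detection.
In \emph{STOC}, 2026. arXiv:2603.28843.

\bibitem{DGS20}
B.~Dudek, P.~Gawrychowski, and T.~Starikovskaya.
All non-trivial variants of 3-LDT are equivalent.
In \emph{STOC}, 2020.

\bibitem{Eri99}
J.~Erickson.
Finding longest arithmetic progressions.
Manuscript, 1999.

\bibitem{Fis26a}
N.~Fischer.
Beyond 3SUM-hardness for geometric problems.
arXiv:2610.32162, 2026.

\bibitem{Fis26b}
N.~Fischer.
The Hyperclique Hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem{GRS00}
O.~Goldreich, D.~Ron, and M.~Sudan.
Chinese remaindering with errors.
\emph{IEEE Trans. Inform. Theory}, 46(4):1330--1338, 2000.

\bibitem{LVW18}
A.~Lincoln, V.~Vassilevska Williams, and R.~Williams.
Tight hardness for shortest cycles and paths in sparse graphs.
In \emph{SODA}, 2018. arXiv:1712.08147.

\bibitem{Ope26}
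OpenAI.
The Exponential Time Hypothesis is false.
Preprint, October 2026.

\bibitem{RS62}
J.~B. Rosser and L.~Schoenfeld.
Approximate formulas for some functions of prime numbers.
\emph{Illinois J. Math.}, 6(1):64--94, 1962.

\bibitem{Sch05}
R.~Schuler.
An algorithm for the satisfiability problem of formulas in conjunctive normal form.
\emph{J. Algorithms}, 54(1):40--44, 2005.

\bibitem{TY26}
H.~Tierno and S.~Yang.
Reachability diameter: Beyond the square-root barrier, with polynomial hardness.
arXiv:2611.05712, 2026.

\end{thebibliography}

\end{document}
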